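\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}

\title[The Ray Class Gras Conjecture]{A Distribution Relation and the Gras Conjecture for Ray Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a real abelian field and $p$ an odd prime that does not divide its degree. T.~All showed that, character by character, the $p$-part of the ray class group of modulus $d$ is measured by the index of Schmidt's $d$-cyclotomic units, provided the ramification index of $p$ in $k$ is less than $p-1$. We give a short proof that needs no condition on ramification. As in All's work, the classical case $d=1$, due to Mazur and Wiles, is taken as known. The passage from $1$ to $d$ is reduced to one distribution relation and a count of residue classes.
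\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a real abelian field, with $G=\Gal(k/\Q)$, ring of integers $\fo$ and unit group $E$. Given an integer $d\ge 1$, put $E_d=\{x\in E: x\equiv 1 \bmod d\}$ and write $\bar d$ for the largest squarefree divisor of $d$. Choose primitive $n$-th roots of unity $\zeta_n$ with $\zeta_{mn}^m=\zeta_n$, and put $k^n=k\cap\Q(\zeta_n)$. The numbers
\[
\delta_{n,d}=N^{\Q(\zeta_n)}_{k^n}\prod_{t\mid\bar d}(1-\zeta_n^t)^{\mu(t)d/t}\qquad(n\nmid \bar d)
\]
generate a $G$-submodule $D(d)$ of $k^\times$, and $C_d=E_d\cap D(d)$ is Schmidt's group of $d$-cyclotomic units \cite{Schmidt}. Up to sign, $C_1$ is Sinnott's group of circular units \cite{Sinnott}.

Write $\Cl(d)$ for the ray class group of $k$ of modulus $d$, and $\Cl=\Cl(1)$ for the class group. The Artin map identifies $\Cl(d)$ with $\Gal(H(d)/k)$, where $H(d)$ is the ray class field. We denote by $\Cl_d$ the subgroup that fixes $H(d)\cap\Q^{ab}$.

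Let $p$ be a prime with $p\nmid 2|G|$. Sinnott \cite[Theorem 4.1]{Sinnott}, for $d=1$, and Schmidt \cite[Satz 3]{Schmidt}, in general, showed that $E_d/C_d$ and $\Cl_d$ have Sylow $p$-subgroups of the same order. One can ask for this equality one character at a time. For an irreducible character $\rho$ of $G$ over $\Q_p$ and a $\Z_p[G]$-module $M$, put
\[
M_\rho=\epsilon_\rho M,\qquad \epsilon_\rho=\frac1{|G|}\sum_{\sigma\in G}\rho(\sigma)\sigma^{-1}.
\]
The case $d=1$ is the conjecture of Gras \cite{Gras}. It follows from the Main Conjecture by work of Greenberg \cite{Greenberg}, and so is a theorem of Mazur and Wiles \cite{MW}; see also \cite{Greither}.

\begin{thm}[Mazur--Wiles]\label{gras}
If $p\nmid 2|G|$ and $\rho\ne1$, then
\[
|\Syl_p(E/C_1)_\rho|=|\Syl_p(\Cl)_\rho|.
\]
\end{thm}

We prove its extension to every modulus.

\begin{thm}\label{main}
Suppose $p\nmid 2|G|$. For every $d\ge1$ and every irreducible character $\rho$ of $G$ over $\Q_p$,
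\[
|\Syl_p(E_d/C_d)_\rho|=|\Syl_p(\Cl_d)_\rho|.
\]
\end{thm}

This is All's theorem \cite[Theorem 1.2]{All} without his hypothesis that $p$ has ramification index less than $p-1$ in $k$. That hypothesis fails, for instance, for $k=\Q(\zeta_{4p})^+$.

All also deduces the theorem from Theorem~\ref{gras}. He embeds the units in a group ring by the $p$-adic logarithm, using Leopoldt's conjecture for abelian fields, and applies the $p$-adic class number formula. He then reduces the modulus with lemmas of Schmidt and finds a generator of a Sinnott-type module by a case analysis. This gives an inequality for each $\rho$, which Schmidt's index formula turns into an equality. Our proof keeps Theorem~\ref{gras} and the standard exact sequence for $\Cl(d)$, and needs none of these other steps.

Both proofs rest on the fact that, for a non-trivial character $\chi$, the number
\begin{equation}\label{lambda}
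\lambda=d\prod_{\ell\mid d}\Bigl(1-\frac{\chi(\ell)}{\ell}\Bigr)=\sum_{t\mid\bar d}\mu(t)\,\frac dt\,\chi(t)
\end{equation}
governs the $\chi$-parts of both $(\fo/d)^\times$ and the $d$-cyclotomic units. This fact is due to All \cite[Corollaries 2.4 and 3.9]{All}, under his hypothesis. The simplification is in how it is proved. For $(\fo/d)^\times$ we compare with the additive group $\fo/d$, which treats all primes alike. For the units we use a single distribution relation, Lemma~\ref{dist}, which handles all the generators $\delta_{n,d}$ at once.

The cancellation behind that relation is familiar from the operator $\log g(X)-\ell^{-1}\log g(X^\ell)$ in Coleman's theory \cite{Coleman}, and a special case is \cite[Lemma 3.6]{All}. The passage between complete and primitive character sums is standard; compare \cite[Chapter 8]{Washington}. The congruence in Proposition~\ref{units} is checked as in the proof of \cite[Theorem 4.5]{All}. We do not discuss the separate annihilation theorems of \cite{All}.

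\section{Preliminaries}

From now on $p\nmid 2|G|$, and $\ell$ denotes a prime. Fix an absolutely irreducible constituent $\chi\colon G\to\overline{\Q}_p^{\times}$ of $\rho$. We also regard $\chi$ as a character of $\Gal(\Q^{ab}/\Q)$ and as a primitive Dirichlet character of conductor $f$. Thus $\chi(a)=0$ when $(a,f)>1$. The inverse character is written $\bar\chi$.

Let $\cO=\Z_p[\chi]$. The number $\lambda$ in \eqref{lambda} is a non-zero element of $\cO$. As the order of $\chi$ is prime to $p$,
\begin{equation}\label{unit}
1-\chi(\sigma)\in\cO^\times\quad\text{whenever }\chi(\sigma)\neq1.
\end{equation}
For a $\Z[G]$-module $M$ put $M_\chi=M\otimes_{\Z[G]}\cO$, where $G$ acts on $\cO$ through $\chi$. Since $\cO\simeq\epsilon_\rho\Z_p[G]$, this is the direct summand $(M\otimes\Z_p)_\rho$ of $M\otimes\Z_p$. Hence $M\mapsto M_\chi$ is exact, and $M_\chi\simeq\Syl_p(M)_\rho$ for finite $M$.

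By the normal basis theorem, $\fo_\chi$ is free of rank one over $\cO$. By Dirichlet's unit theorem, $E_\chi$ is free of rank one if $\chi\ne1$, and is zero if $\chi=1$.

\begin{lemma}\label{residue}
We have $|((\fo/d)^\times)_\chi|=|\cO/\lambda|$.
\end{lemma}

\begin{proof}
Both sides are multiplicative in $d$, so let $d>1$ be a power of $\ell$. Let $\fL$ be the product of the primes of $\fo$ above $\ell$. The kernels of
\[
(\fo/d)^\times\to(\fo/\fL)^\times\qquad\text{and}\qquad \fo/d\to\fo/\fL
\]
are filtered by the images of $1+\fL^i$ and of $\fL^i$ for $i\geq1$. The map $1+x\mapsto x$ identifies the successive quotients as $G$-modules. Therefore
\begin{equation}\label{ratio}
|((\fo/d)^\times)_\chi|=|\cO/d|\cdot\frac{|((\fo/\fL)^\times)_\chi|}{|(\fo/\fL)_\chi|}.
\end{equation}

Let $I\subseteq Z\subseteq G$ be the inertia and decomposition groups of $\ell$. Let $\sigma_\ell\in Z/I$ be the Frobenius, and $\F$ the residue field at a prime above $\ell$. Then $\F\simeq\Z[Z/I]/(\ell)$ by the normal basis theorem. Also $\F^\times\simeq\Z[Z/I]/(\ell-\sigma_\ell)$, since both are cyclic groups of order $\ell^{[Z:I]}-1$ on which $\sigma_\ell$ acts as $\ell$. Inducing from $Z$ to $G$ gives
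\[
\fo/\fL\simeq\Z[G/I]/(\ell),\qquad(\fo/\fL)^\times\simeq\Z[G/I]/(\ell-\sigma_\ell).
\]
If $\ell\mid f$, both $\chi$-parts vanish by \eqref{unit}, and $\lambda=d$. If $\ell\nmid f$, they are $\cO/\ell$ and $\cO/(\ell-\chi(\ell))$, and $\lambda=d(\ell-\chi(\ell))/\ell$. In either case \eqref{ratio} gives the result.
\end{proof}

\begin{lemma}\label{genus}
If $\chi\ne1$, then $(\Cl_d)_\chi=\Cl(d)_\chi$. If $\chi=1$, then $(\Cl_d)_\chi=0$.
\end{lemma}

\begin{proof}
The group $\Cl_d$ is the commutator subgroup of $\Gamma=\Gal(H(d)/\Q)$, and $G$ acts on $\Cl(d)$ by conjugation in $\Gamma$. So $G$ acts trivially on $\Cl(d)/\Cl_d$, and the first claim follows from \eqref{unit}.

If $\chi=1$, then $A=\Cl(d)_\chi$ is a quotient of $\Cl(d)$ with trivial $G$-action. The corresponding quotient of $\Gamma$ is a central extension of $G$ by the $p$-group $A$. As $p\nmid|G|$, it is isomorphic to $A\times G$, hence abelian. So the injection $(\Cl_d)_\chi\to A$ is zero.
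\end{proof}

\section{The Ray Class Gras Conjecture}

\subsection{Notation}

Until \S\ref{proof} we assume $\chi\neq1$, so that $f>1$. Put $V=(k^\times)_\chi[1/p]$, written additively. Since $k$ is real and $p$ is odd, $(k^\times)_\chi$ is torsion-free and embeds in $V$. Define a homomorphism
\[
\pi\colon(\Q^{ab})^\times\to V,\qquad \pi(x)=\frac{1}{[F:k]}\,\bigl(N^F_k(x)\otimes1\bigr),
\]
where $F\subset\Q^{ab}$ is any number field containing $k(x)$. By transitivity of norms, the choice of $F$ does not matter. For a $G$-submodule $M\subseteq k^\times$, we identify $M_\chi$ with the $\cO$-span of $\pi(M)$.

We have $\pi(x^\sigma)=\chi(\sigma)\pi(x)$ for all $\sigma\in\Gal(\Q^{ab}/\Q)$. If $f\nmid n$, some $\sigma$ fixing $\Q(\zeta_n)$ has $\chi(\sigma)\neq1$, so $\pi$ vanishes on $\Q(\zeta_n)^\times$. In particular it vanishes on $\Q^\times$.

For a root of unity $\zeta$, put $u(\zeta)=\pi(1-\zeta)$ if $\zeta\neq1$, and $u(1)=0$. Define
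\[
u_d(\zeta)=\sum_{t\mid\bar d}\mu(t)\,\frac dt\,u(\zeta^t),\qquad\eta=\varphi(f)\,u(\zeta_f).
\]
Taking $F=k(\zeta_n)$ in the definition of $\pi$ gives
\begin{equation}\label{delta}
[k^n:\Q]\,\pi(\delta_{n,d})=\varphi(n)\,u_d(\zeta_n)\qquad(n\nmid\bar d),
\end{equation}
and $[k^n:\Q]$ is a unit of $\cO$. The right side is zero unless $f\mid n$. When $f\mid n$, we have
\begin{equation}\label{equiv}
u_d(\zeta_n^a)=\chi(a)\,u_d(\zeta_n)\qquad\text{for }(a,n)=1.
\end{equation}
Finally, $u(\zeta_f^t)=\chi(t)u(\zeta_f)$ for \emph{every} integer $t$. Indeed, if $(t,f)>1$, the order of $\zeta_f^t$ is a proper divisor of $f$, and both sides vanish. So \eqref{lambda} gives
\begin{equation}\label{base}
\varphi(f)\,u_d(\zeta_f)=\lambda\eta.
\end{equation}

\subsection{The Modules $D(d)$ and $C_d$}

The following relation reduces every level $n$ to the level $f$.

\begin{lemma}\label{dist}
For every root of unity $\zeta$ and every $m\ge1$,
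\[
\sum_{\xi^m=\zeta}u_d(\xi)=\begin{cases}u_d(\zeta)&\text{if }(m,d)=1,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Extracting roots one prime at a time, we may assume that $m=\ell$ is prime. We have $\sum_{\xi^\ell=\zeta}u(\xi)=u(\zeta)$. For $\zeta\neq1$ this follows from $\prod_{\xi^\ell=\zeta}(1-\xi)=1-\zeta$. For $\zeta=1$ the non-zero factors have product $\ell$, and $\pi(\ell)=0$.

If $\ell\nmid t$, then $\xi\mapsto\xi^t$ is a bijection from the $\ell$-th roots of $\zeta$ to those of $\zeta^t$. Hence
\[
\sum_{\xi^\ell=\zeta}u(\xi^t)=u(\zeta^t),\qquad\text{while}\qquad\sum_{\xi^\ell=\zeta}u(\xi^{\ell t})=\ell\,u(\zeta^t).
\]
If $\ell\nmid d$, the first formula applies to every term of $u_d$. If $\ell\mid d$, the terms indexed by $t$ and $\ell t$ cancel for each $t\mid\bar d/\ell$.
\end{proof}

\begin{proposition}\label{formula}
For every $m\ge1$,
\[
\varphi(mf)\,u_d(\zeta_{mf})=\Bigl(\sum_{\substack{r\mid m\\(m/r,\,d)=1}}\mu(r)\bar\chi(r)\Bigr)\lambda\eta.
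\]
\end{proposition}

\begin{proof}
Consider the sum over all residue classes
\[
S(m)=\sum_{a\bmod mf}\bar\chi(a)\,u_d(\zeta_{mf}^a).
\]
By \eqref{equiv} and \eqref{base}, $S(1)=\lambda\eta$. As $a$ runs over the classes congruent to a given $b$ modulo $f$, the number $\zeta_{mf}^a$ runs over the $m$-th roots of $\zeta_f^b$. So Lemma~\ref{dist} gives $S(m)=\lambda\eta$ if $(m,d)=1$, and $S(m)=0$ otherwise. Now \eqref{equiv} and inclusion--exclusion give
\[
\varphi(mf)\,u_d(\zeta_{mf})=\sum_{\substack{a\bmod mf\\(a,m)=1}}\bar\chi(a)\,u_d(\zeta_{mf}^a)=\sum_{r\mid m}\mu(r)\bar\chi(r)\,S(m/r).\qedhere
\]
\end{proof}

\begin{proposition}\label{units}
We have $(C_d)_\chi=D(d)_\chi=\cO\lambda\eta$. In particular $(C_1)_\chi=\cO\eta$.
\end{proposition}

\begin{proof}
By \eqref{delta} and Proposition~\ref{formula}, $(C_d)_\chi\subseteq D(d)_\chi\subseteq\cO\lambda\eta$. It remains to find an element of $C_d$ whose image generates $\cO\lambda\eta$.

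By Dirichlet's theorem there are distinct primes $q,q'\nmid fd$ with $\chi(q)\ne1$ and $\chi(q')\ne1$. Put $n=fqq'$. Then $n\nmid\bar d$, and
\[
[k^n:\Q]\,\pi(\delta_{n,d})=(1-\bar\chi(q))(1-\bar\chi(q'))\,\lambda\eta.
\]
So $\pi(\delta_{n,d})$ generates $\cO\lambda\eta$, by \eqref{unit}.

We check that $\delta_{n,d}\in E_d$. For $t\mid\bar d$, the order of $\zeta_n^t$ is divisible by $qq'$, so $1-\zeta_n^t$ is a unit of $\Z[\zeta_n]$. Let $\ell^j$, with $j\geq1$, divide $d$ exactly. Then $\delta_{n,d}$ is the norm of the unit
\[
\prod_{t\mid\bar d/\ell}\left(\frac{(1-\zeta_n^t)^\ell}{1-\zeta_n^{\ell t}}\right)^{\mu(t)d/(\ell t)}.
\]
Each fraction is congruent to $1$ modulo $\ell$, and each exponent is divisible by $\ell^{j-1}$. So this unit, and hence its norm, is congruent to $1$ modulo $\ell^j$. Thus $\delta_{n,d}\in E_d\cap D(d)=C_d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

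If $\chi=1$, both sides equal $1$, because $E_\chi=0$ and $(\Cl_d)_\chi=0$.

Let $\chi\ne1$. By Theorem~\ref{gras} and Proposition~\ref{units}, $[E_\chi:\cO\eta]=|\Cl_\chi|$. As $E_\chi$ has rank one, $\eta\neq0$. Proposition~\ref{units} therefore gives
\[
[E_\chi:(C_d)_\chi]=[E_\chi:\cO\eta]\,[\cO\eta:\cO\lambda\eta]=|\Cl_\chi|\cdot|\cO/\lambda|.
\]
On the other hand, take $\chi$-parts in the exact sequence of finite $G$-modules
\[
1\to E/E_d\to(\fo/d)^\times\to\Cl(d)\to\Cl\to1.
\]
By Lemmas~\ref{residue} and~\ref{genus},
\[
[E_\chi:(E_d)_\chi]\cdot|(\Cl_d)_\chi|=|\Cl_\chi|\cdot|\cO/\lambda|.
\]
Comparing the two formulas for $|\Cl_\chi|\cdot|\cO/\lambda|$, we obtain
\[
|(E_d/C_d)_\chi|=[(E_d)_\chi:(C_d)_\chi]=|(\Cl_d)_\chi|.
\]
Since every $\chi$-part of the finitely generated group $E_d/C_d$ is finite, the group is finite. Its $\chi$-part is then $\Syl_p(E_d/C_d)_\rho$, and the theorem follows. \qed

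\begin{remark}
Multiplying over all $\rho$ recovers the equality $|\Syl_p(E_d/C_d)|=|\Syl_p(\Cl_d)|$ of Schmidt for $p\nmid2|G|$, which was not used above.
\end{remark}

\end{document}
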